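\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\WF}{WF}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rf}{R_{\mathrm{free}}}

\title[The quantitative Vainberg theorem]{The Quantitative Vainberg Theorem via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galkowski showed that the rate at which the cutoff wave propagator of a black box Hamiltonian gains derivatives gives the width of a logarithmic resonance free region. We give a simpler proof of this theorem, with the same region and the same resolvent bounds. The error of the parametrix is shown to be small in the physical half plane, where the true resolvent is available for comparison. The maximum principle then carries the estimate below the real axis. The argument is the same in odd and even dimensions.
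\end{abstract}

\maketitle

\section{Introduction}

Consider a self-adjoint operator $P$ which agrees with $-\Delta$ outside a ball in $\R^d$. It has been known since Lax--Phillips \cite{LP} and Vainberg \cite{Va} that if waves eventually become smooth on bounded sets, then the cutoff resolvent of $P$ has no high frequency poles near the real axis. Tang--Zworski \cite{TZ2} proved this for the black box Hamiltonians of Sj\"ostrand--Zworski \cite{SZ}, and Baskin--Wunsch \cite{BW} allowed the smoothing to be gradual. Galkowski \cite[Theorem 1]{Ga} found the sharp relation between the rate of smoothing and the size of the pole free region, and applied it to cone points and delta potentials.

The proofs in \cite{TZ2,BW,Ga} and \cite[Section 4.6]{DZ} follow Vainberg's construction, which is still in current use (see for instance \cite{OSWZ}). Most of the work in it goes into controlling an auxiliary free wave for all positive times. In this note we replace that work by the maximum principle.

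\subsection{Resonance free regions for black box Hamiltonians}

We use the framework of \cite[Section 4.1]{DZ}. Thus $P$ is self-adjoint and bounded below on
$$\Hc=\Hc_{R_0}\oplus L^2(\R^d\setminus B(0,R_0)).$$
Elements of its domain $\D$ are of class $H^2$ outside $B(0,R_0)$, and $P$ acts there as $-\Delta$. Every $H^2$ function vanishing near $\overline{B(0,R_0)}$ belongs to $\D$. The usual compactness assumption will not be needed. Choose $C_0$ so that $\Lambda:=(P+C_0)^{1/2}\geq1$, and let $\D^s$, $s\in\R$, be the Hilbert scale with norms $\|\Lambda^s u\|_{\Hc}$. Put
$$U(t):=\frac{\sin t\sqrt P}{\sqrt P},\qquad R_P(\lambda):=(P-\lambda^2)^{-1}\quad(\Im\lambda>0,\ \Re\lambda\neq0).$$

Fix $R_1>R_0$. A \emph{cutoff} is a function in $C_c^\infty(B(0,R_1))$ equal to $1$ on $B(0,R_0)$; it acts on $\Hc_{R_0}$ as the identity. We write $\chi\prec\chi'$ if $\chi'=1$ near $\supp\chi$, and $y_-:=\max(-y,0)$.

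\begin{theorem}[Galkowski \cite{Ga}]\label{thm:main}
Suppose that for every $N>0$ there is $T>0$ such that
\begin{equation}\label{eq:smoothing}
\chi U(t)\chi:\D^s\to\D^{s+N+1}\quad\text{for all cutoffs $\chi$, all $s\geq0$ and all $t\geq T$.}
\end{equation}
Let $T_N$ be the infimum of these $T$. Then $\bar T:=\lim_{N\to\infty}T_N/N$ exists and equals $\inf_{N>0}T_N/N$. If $L>0$ and $L\bar T<1$, there are $\lambda_0,B>0$ with the following property. For every cutoff $\rho$, the operator $\rho R_P(\lambda)\rho$ continues analytically from $\Im\lambda>0$ to
\begin{equation}\label{eq:region}
\{|\Re\lambda|>\lambda_0,\ \Im\lambda>-L\log|\Re\lambda|\},
\end{equation}
where it satisfies
\begin{equation}\label{eq:bound}
\|\rho R_P(\lambda)\rho\|_{\Hc\to\D^j}\leq C_\rho|\lambda|^{j-1}e^{B(\Im\lambda)_-},\qquad j=0,1.
\end{equation}
\end{theorem}

The two cases of \cite[Theorem 1]{Ga} are $L=\bar T^{-1}-\delta$ when $\bar T>0$, and $L=\delta^{-1}$ when $\bar T=0$. We deduce Theorem \ref{thm:main} from a statement about one cutoff and finitely many time derivatives.

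\begin{theorem}\label{thm:finite}
Let $\chi$ be a cutoff equal to $1$ near $\overline{B(0,R_0)}$, let $N$ be a positive integer and let $T\geq0$. Suppose that
\begin{equation}\label{eq:CN}
\chi U(\cdot)\chi f\in C^N((T,\infty);\D^1)\quad\text{for all }f\in\Hc.
\end{equation}
Then the continuation to \eqref{eq:region} and the bound \eqref{eq:bound} hold whenever
$$0<L<\frac{N-c}{T+c},\qquad c:=2R_1+4.$$
\end{theorem}

\subsection{The method and earlier work}

As in Vainberg's method, we truncate the integral $R_P(\lambda)=\int_0^\infty e^{i\lambda t}U(t)\,dt$, add a free correction, and remove the error by a Neumann series. The difference is in how the error is estimated. Our correction is arranged so that, without the truncation, the error would be exactly zero. The error is therefore small on the curve $\Im\lambda=\log\Re\lambda$, where the truncation has little effect. It is also visibly holomorphic and of exponential type in $\Re\lambda\geq1$. By the Phragm\'en--Lindel\"of principle it stays small in a logarithmic region below the real axis.

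Compared with \cite[Section 2]{Ga}, this removes the cutoff along a light cone and the propagation argument needed to use it, the auxiliary free wave and its decomposition, the separate treatment of odd and even dimensions, and the lemma on Fourier transforms of families analytic in $t$.

The individual tools are classical. Gluing to the free resolvent is used in \cite{SZ}, \cite[Section 4.2]{DZ} and \cite{Vo}. Datchev--Vasy \cite{DV} estimate similar gluing errors by propagation of singularities. The maximum principle is applied to the resolvent itself, in regions known or assumed to be free of poles, in \cite{SV,TZ1,Bu,In}. Here it is applied to the error of a parametrix, which has no poles to begin with. We do not know of an earlier proof of Vainberg's theorem along these lines. The idea behind the subadditivity of $T_N$, that singularities which have left a ball do not return, is taken from \cite[Section 2.1]{Ga} and goes back to \cite{LP}.

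\subsection{Organization of the paper}

Section \ref{sec:finite} contains the new argument, which proves Theorem \ref{thm:finite}. Section \ref{sec:main} deduces Theorem \ref{thm:main} by checking that \eqref{eq:smoothing} implies \eqref{eq:CN} and that $T_N$ is subadditive.

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

We use the following standard facts. A cutoff $\chi$ is bounded on each $\D^s$, and $[P,\chi]=-[\Delta,\chi]$. Multiplication by $1-\chi$, or by a derivative of $\chi$, is bounded from $\D^s$ to $H^s(\R^d)$ and from $H^s(\R^d)$ to $\D^s$. (For even $s\geq0$ this is elliptic regularity; then interpolate and dualize.) By the spectral theorem, $\partial_t^jU(t):\D^s\to\D^{s+1-j}$ is strongly continuous, and for some $\omega>0$
\begin{equation}\label{eq:energy}
\|\partial_t^jU(t)\|_{\D^s\to\D^{s+1-j}}\leq C_je^{\omega|t|},\qquad R_P(\lambda)=\int_0^\infty e^{i\lambda t}U(t)\,dt\quad(\Im\lambda>\omega).
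\end{equation}
Operator valued integrals are taken in the strong sense. From $\|R_P(\lambda)\|\leq|\Im\lambda^2|^{-1}$ and $PR_P=I+\lambda^2R_P$ we also get
\begin{equation}\label{eq:upper}
\|R_P(\lambda)\|_{\Hc\to\D^j}\leq C|\lambda|^{j-1},\qquad j=0,1,\quad |\Re\lambda|\geq1,\quad\Im\lambda\geq1.
\end{equation}

The first lemma is the form of the Phragm\'en--Lindel\"of principle that we need.

\begin{lemma}\label{lem:PL}
Let $0\leq b<a$ and $m,M\in\R$. Let $F$ be holomorphic in $\Re\lambda>0$ with values in a Banach space, and suppose that
\begin{equation}\label{eq:type}
\|F(\lambda)\|\leq C|\lambda|^Me^{b(\Im\lambda)_-},\qquad\Re\lambda\geq1.
\end{equation}
Let $\gamma$ be either the constant function $1$ or the logarithm. If
$$\|F(\lambda)\|\leq C|\lambda|^{-m}e^{-a\Im\lambda}$$
on the curve $\Im\lambda=\gamma(\Re\lambda)$ for large $\Re\lambda$, then the same bound holds, with another constant, on all of $\Omega:=\{\Re\lambda\geq1,\ \Im\lambda\leq\gamma(\Re\lambda)\}$.
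\end{lemma}

\begin{proof}
The function $G(\lambda):=\lambda^me^{-ia\lambda}F(\lambda)$ is bounded on the upper boundary of $\Omega$ by assumption, and on the vertical boundary because $b<a$. It is polynomially bounded in $\Omega$, by \eqref{eq:type} and because $e^{\Im\lambda}\leq e|\lambda|$ there. Since $\Re\sqrt\lambda\geq(|\lambda|/2)^{1/2}$, the function $e^{-\varepsilon\sqrt\lambda}G(\lambda)$ tends to zero at infinity in $\Omega$ for each $\varepsilon>0$. By the maximum principle its norm is at most $\sup_{\partial\Omega}\|G\|$. Let $\varepsilon\to0$.
\end{proof}

Next we recall the well known bound for $\Rf(\lambda):=(-\Delta-\lambda^2)^{-1}$ on $\R^d$. We include a proof valid in every dimension, in the manner of \cite[Lemma 5.1]{GS}.

\begin{lemma}\label{lem:free}
For $\rho\in C_c^\infty(B(0,R_1))$, the operator $\rho\Rf(\lambda)\rho:L^2\to H^1$ continues analytically from the first quadrant to $\Re\lambda>0$, and
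$$\|\rho\Rf(\lambda)\rho\|_{L^2\to H^j}\leq C|\lambda|^{j-1}e^{2R_1(\Im\lambda)_-},\qquad j=0,1,\quad\Re\lambda\geq1.$$
\end{lemma}

\begin{proof}
The kernel of $\Rf(\lambda)$ is $k=\frac i4(\lambda/(2\pi r))^\nu H^{(1)}_\nu(\lambda r)$, where $r=|x-y|$ and $\nu=\frac d2-1$. It is holomorphic in $\Re\lambda>0$. The behavior of Hankel functions at $0$ and $\infty$ \cite[Sections 10.6, 10.7, 10.17]{NIST} gives
$$|\lambda k|+|\partial_rk|\leq Cr^{1-d}(1+|\lambda|r)^{(d-1)/2}e^{-r\Im\lambda},\qquad\Re\lambda>0.$$
Schur's test yields the continuation, together with \eqref{eq:type} for $b=\diam\supp\rho<2R_1$. For $\Im\lambda\geq1$ the claimed bound follows from \eqref{eq:upper} with $P=-\Delta$. For $\Im\lambda\leq1$ it then follows from Lemma \ref{lem:PL} with $\gamma=1$, $a=2R_1$ and $m=1-j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We work in $\Re\lambda>0$. Both lemmas have mirror images under $\lambda\mapsto-\bar\lambda$, so the same proof applies in $\Re\lambda<0$. Unlabeled operator norms are those of $\Hc\to\Hc$.

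\smallskip
\noindent\emph{Step 1: the parametrix.}
Take $\psi\in C^\infty(\R;[0,1])$ with $\psi=1$ for $t\leq T+1$ and $\psi=0$ for $t\geq T+2$. Define the entire families
$$V(\lambda):=\int_0^\infty e^{i\lambda t}\psi U\,dt,\qquad E(\lambda):=\int_0^\infty e^{i\lambda t}(2\psi'U'+\psi''U)\,dt.$$
Two integrations by parts give $(P-\lambda^2)V=I+E$. In particular $V$ maps $\Hc$ into $\D$. By \eqref{eq:energy} and, for the first term, one integration by parts,
\begin{equation}\label{eq:VE}
|\lambda|\,\|V\|+\|V\|_{\Hc\to\D^1}+\|E\|\leq Ce^{(T+2)(\Im\lambda)_-}.
\end{equation}
Choose cutoffs $\chi_0\prec\chi_1\prec\chi$, and for $\Im\lambda>0$ put
$$W:=\Rf\big(1-\chi_1+[\Delta,\chi_1]V\big),\qquad Q:=\chi_1V+(1-\chi_0)W,\qquad K:=\chi_1E+[\Delta,\chi_0]W.$$
Adding the identities
\begin{align*}
(P-\lambda^2)\chi_1V&=\chi_1+\chi_1E-[\Delta,\chi_1]V,\\
(P-\lambda^2)(1-\chi_0)W&=1-\chi_1+[\Delta,\chi_1]V+[\Delta,\chi_0]W,
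\end{align*}
we obtain
\begin{equation}\label{eq:param}
Q=R_P(I+K),\qquad\Im\lambda>0.
\end{equation}
Let $\rho$ be any cutoff and let $b:=T+2+2R_1$. By \eqref{eq:VE} and Lemma \ref{lem:free}, the operators $\rho Q\rho$ and $K\rho$ continue analytically to $\Re\lambda>0$. For $\Re\lambda\geq1$ and $j=0,1$ they satisfy
\begin{equation}\label{eq:QK}
\|\rho Q\rho\|_{\Hc\to\D^j}\leq C_\rho|\lambda|^{j-1}e^{b(\Im\lambda)_-},\qquad\|K\rho\|\leq C_\rho e^{b(\Im\lambda)_-}.
\end{equation}

\smallskip
\noindent\emph{Step 2: the error in the physical half plane.}
For $\Im\lambda>0$ we have
$$(1-\chi_1)R_P=\Rf\big(1-\chi_1+[\Delta,\chi_1]R_P\big),$$
as one sees by applying $-\Delta-\lambda^2$ to both sides. Subtract this from the definition of $W$ and use $[\Delta,\chi_0](1-\chi_1)=0$. The result is
$$K=\chi_1E-[\Delta,\chi_0]\Rf[\Delta,\chi_1](R_P-V).$$
Since $\chi_1\prec\chi$, Lemma \ref{lem:free} gives, for $\Im\lambda>0$ and $\Re\lambda\geq1$,
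\begin{equation}\label{eq:compare}
\|K\chi\|\leq C\|\chi E\chi\|+C\|\chi(R_P-V)\chi\|_{\Hc\to\D^1}.
\end{equation}

Now let $\lambda=\mu+i\log\mu$ with $\mu$ large, so that $|e^{i\lambda t}|=\mu^{-t}$ and $\mu\leq|\lambda|\leq2\mu$. By \eqref{eq:CN} and the uniform boundedness principle, the derivatives of $\chi U(t)\chi:\Hc\to\D^1$ of order at most $N$ are bounded on compact subsets of $(T,\infty)$. Integrating by parts $N-1$ times gives $\|\chi E\chi\|\leq C\mu^{1-N-T}$. Next, by \eqref{eq:energy},
\begin{align*}
\chi(R_P-V)\chi={}&\int_0^\infty e^{i\lambda t}\big(\psi(t-N)-\psi(t)\big)\chi U(t)\chi\,dt\\
&+\int_0^\infty e^{i\lambda t}\big(1-\psi(t-N)\big)\chi U(t)\chi\,dt.
\end{align*}
The first integrand is compactly supported in $(T,\infty)$, so $N$ integrations by parts bound the first integral by $C\mu^{-N-T}$ as a map $\Hc\to\D^1$. The second is bounded by $C\int_{T+N}^\infty\mu^{-t}e^{\omega t}\,dt\leq C\mu^{-N-T}$. Put $a:=b+1=T+c-1$ and $m:=N-c$, so that $a+m=N+T-1$. Then \eqref{eq:compare} gives
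$$\|K\chi\|\leq C\mu^{1-N-T}\leq C|\lambda|^{-m}e^{-a\Im\lambda}\qquad\text{for }\lambda=\mu+i\log\mu.$$

\smallskip
\noindent\emph{Step 3: crossing the real axis.}
By Step 2 and \eqref{eq:QK}, Lemma \ref{lem:PL} applies to $K\chi$ with $\gamma=\log$. Hence
$$\|K\chi\|\leq C|\lambda|^{-m}e^{-a\Im\lambda}\leq C|\lambda|^{aL-m}\qquad\text{for }\Re\lambda\geq1,\quad -L\log\Re\lambda\leq\Im\lambda\leq\log\Re\lambda.$$
The assumption on $L$ implies $aL<m$. So there is $\lambda_0\geq e$, independent of $\rho$, such that $\|K\chi\|\leq\frac12$ in the part $\Sigma$ of this region where $\Re\lambda>\lambda_0$.

Let $\lambda\in\Sigma$ with $\Im\lambda>0$. Since $K=\chi K$, the operator $I+K$ has the inverse $I-\chi(I+K\chi)^{-1}K$. It suffices to treat cutoffs $\rho$ with $\chi\prec\rho$, and for these \eqref{eq:param} gives
$$\rho R_P\rho=\rho Q\rho\,\big(I-\chi(I+K\chi)^{-1}K\rho\big).$$
The right side is holomorphic on all of $\Sigma$, and by \eqref{eq:QK} it satisfies \eqref{eq:bound} with $B=2b$. Above $\Sigma$ we have $\Im\lambda\geq1$, and \eqref{eq:bound} follows from \eqref{eq:upper}.
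\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Assumption \eqref{eq:smoothing} concerns each $t$ separately, so it remains to prove regularity in $t$, as well as the existence of $\bar T$. One lemma gives both. For $N,T\geq0$, let $S(N,T)$ denote the statement that
$$\chi\,\partial_t^jU(\cdot)\chi f\in C\big((T,\infty);\D^{s+N+1-j}\big)$$
for all cutoffs $\chi$, all $s\geq0$, all $f\in\D^s$ and all integers $j\geq0$.

\begin{lemma}\label{lem:add}
If \eqref{eq:smoothing} holds for the pair $(N,T)$, then $S(N',T')$ implies $S(N+N',T+T')$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The spectral theorem gives $S(0,0)$. Lemma \ref{lem:add} then gives $S(N,T)$ for all $T>T_N$, that is, $S(N,T_N)$. A second application gives $T_{N+N'}\leq T_N+T_{N'}$. As $T_N$ is nondecreasing in $N$, we get $T_M\leq\lceil M/N\rceil T_N$ for all $M,N>0$. Hence $\limsup_{M\to\infty}T_M/M\leq\inf_NT_N/N$, which proves the assertion about $\bar T$.

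If $L\bar T<1$, then $L(T_N+c)<N-c$ for a large integer $N$. The case $s=0$, $j\leq N$ of $S(N,T_N)$ gives \eqref{eq:CN} with $T=T_N$, so Theorem \ref{thm:finite} applies.
\end{proof}

\subsection{Subadditivity: proof of Lemma \ref{lem:add}}

Let $\Box:=\partial_t^2-\Delta$. We use the Euclidean propagation theorem \cite[Theorems 8.3.1 and 26.1.1]{Ho}: for a distribution $w$ on an open subset of $\R^{1+d}$, each point of $\WF(w)\setminus\WF(\Box w)$ lies on a null bicharacteristic, and this remains in $\WF(w)$ as long as it stays over the open set and avoids $\WF(\Box w)$. Null bicharacteristics project to lines $(t,x(t))$ with $|x'|=1$.

\begin{proof}[Proof of Lemma \ref{lem:add}]
Fix $\chi$, $s$, $f\in\D^s$ and $\varepsilon>0$. Put $u(t):=U(t)\chi f$ and $\sigma:=s+N$. Choose $r<R_1$ with $\supp\chi\subset B(0,r)$, and cutoffs $\chi_1\prec\chi_2$ equal to $1$ near $\overline{B(0,r)}$.

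The function $t\mapsto\|\chi_2u(t)\|_{\D^{\sigma+1}}$ is lower semicontinuous, and by \eqref{eq:smoothing} it is finite for $t\geq T$. By Baire's theorem it is bounded on an open interval $J\subset(T,T+\varepsilon)$. Thus
$$\chi_1u\in L^2(J;\D^{\sigma+1}),\qquad\chi_1u''=-\chi_1P\chi_2u\in L^2(J;\D^{\sigma-1}).$$
It follows that $\chi_1u'\in L^2(J;\D^\sigma)$: apply the $L^2(J)$ inequality $\|h'\|^2\leq C_J(4^k\|h\|^2+4^{-k}\|h''\|^2)$ to $h=1_{[2^k,2^{k+1})}(\Lambda)\Lambda^\sigma\chi_1u$, and sum over $k\geq0$.

Let $\theta(t)$ increase from $0$ to $1$, with $\theta'\in C_c^\infty(J)$. Put $F:=(\partial_t^2+P)(\theta u)=2\theta'u'+\theta''u$, and split it into $F_1:=\chi_1F$ and $F_2:=(1-\chi_1)F$. Duhamel's formula reads
$$\theta u=U*F_1+U*F_2,\qquad(U*F)(t):=\int_{-\infty}^tU(t-t')F(t')\,dt'.$$
We have $F_1=\chi_2F_1\in L^2(J;\D^\sigma)$. By $S(N',T')$, uniform boundedness and dominated convergence, $\chi\,\partial_t^j(U*F_1)$ is continuous for $t>T+T'+\varepsilon$ with values in $\D^{\sigma+N'+1-j}$. Since $\varepsilon$ is arbitrary, it suffices to show that $\chi(U*F_2)$ is smooth in $t$ with values in every $\D^k$.

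Let $v$ solve $\Box v=F_2$ on $\R^{1+d}$, with $v=0$ for $t<T$. We claim that $v$ is smooth on $\R\times B(0,r)$. Otherwise, follow a singularity over a point $(t_0,x(t_0))$ of this set backwards in time. It must reach $\WF(F_2)$ at some time $t_1<t_0$, and then $t_1\in J$ and $|x(t_1)|>r$. This point of $\WF(F_2)$ lies in $\WF(u)$. By convexity of the ball, $|x(t)|>r$ for all $t\leq t_1$. As $\Box u=0$ in $\{|x|>r\}$, it follows that $u$ is singular at $(0,x(0))$. But the Cauchy data of $u$ vanish near $x(0)$, so $u=0$ near $(0,x(0))$ by finite speed of propagation. This proves the claim.

Finally, $(\partial_t^2+P)(1-\chi)v=F_2+[\Delta,\chi]v$, and so
$$\chi(U*F_2)=\chi(1-\chi)v-\chi\big(U*[\Delta,\chi]v\big).$$
By the claim, $\chi(1-\chi)v$ and $[\Delta,\chi]v$ are smooth in $t$ with values in every $\D^k$, and they vanish for $t<T$. By \eqref{eq:energy} the same is true of $\chi(U*F_2)$.
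\end{proof}

\begin{remark}
Propagation of singularities is needed only to show that $T_N/N$ converges to its infimum. When $N'=T'=0$, finite speed of propagation can replace the claim above. Indeed, $v$ vanishes in $B(0,r)$ until time $\inf J+\dist(B(0,r),\supp(1-\chi_1))$, and $J$ can be placed just before any given time $t>T$. Thus \eqref{eq:region} and \eqref{eq:bound} are obtained with no microlocal analysis whenever $L\liminf_{N\to\infty}T_N/N<1$.
\end{remark}

\end{document}
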